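\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\U}{\s{U}}\newcommand{\El}{\s{El}}\newcommand{\Id}{\s{Id}}
\newcommand{\Bool}{\s{Bool}}\newcommand{\Br}{\s{Br}}\newcommand{\Gel}{\s{Gel}}
\newcommand{\Nf}{\s{Nf}}\newcommand{\Ne}{\s{Ne}}\newcommand{\Nty}{\s{Nty}}
\newcommand{\id}{\s{id}}\newcommand{\suc}{\s{suc}\,}\newcommand{\at}{\s{at}}
\newcommand{\fst}{\s{fst}}\newcommand{\snd}{\s{snd}}
\newcommand{\ty}{\s{ty}}\newcommand{\gen}{\s{gen}}
\newcommand{\rP}{^{\s{P}}}\newcommand{\fd}{\forall\s{d}}\newcommand{\kd}{k\s{d}}
\newcommand{\T}{\mathbf{T}}\newcommand{\E}{\mathbf{E}}\newcommand{\N}{\s{N}}
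\newcommand{\UU}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\dn}{\mathord{\downarrow}}\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\ext}{\triangleright}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Normalisation for Internal Parametricity, without an Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Altenkirch, Chamoun, Kaposi and Shulman defined a type theory with internal parametricity and no interval. They proved canonicity and conjectured normalisation for a version without equality reflection. We settle the conjecture in two parts. Deleting the equality type is not enough: the rules for spans already define an equality type with reflection, and conversion stays undecidable. When spans are replaced by relations, the conjecture holds. For a relational theory with $\Pi$, $\Sigma$, universes, booleans and intensional identity types, we prove that every term has exactly one normal form, that type formers are injective and that conversion is decidable. The relations at $\top$, $\Sigma$, $\Pi$ and $\Gel$ types may be computed either up to isomorphism or by definitional equality. The proof is by gluing over pairs of a context and a cube. It never needs normal forms to be closed under the cubical operations.
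\end{abstract}

\section{Introduction}

Reynolds \cite{Rey} explained the uniformity of polymorphic functions by showing that they preserve relations. For dependent types this becomes a translation \cite{BJP}: a type $A$ gives a relation $A\rP$, and a term $t$ gives a witness $t\rP$. The translation changes the context, so it tells us nothing about a \emph{variable} of polymorphic type. A theory has internal parametricity when it is free of this restriction.

Altenkirch, Chamoun, Kaposi and Shulman \cite{ACKS}, henceforth ACKS, showed that such a theory needs neither an interval nor a syntax for cubes of arbitrary dimension. They extend extensional type theory by a functor $\forall$ with projections, a degeneracy and a symmetry. Their main theorem is canonicity: every closed boolean is true or false. A proof checker also has to compare open terms, and ACKS conjecture that a version of their theory without equality reflection has normalisation. We show that the most direct version does not, and that the relational version does.

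\paragraph{Spans hide equality reflection.}
In the theory of ACKS, an element of $\forall(A\to B)$ is a morphism of spans, and its squares commute definitionally. The operation $\s{unspan}$ allows arbitrary functions as the legs of a span. So a variable can carry an equation of our choice. We use this to define an equality type with reflexivity, reflection and uniqueness of proofs in the theory from which $\s{Eq}$ has been deleted (Theorem~\ref{thm:ext}). No computable notion of normal form can decide its conversion.

\paragraph{Relations normalise.}
We therefore index the apex of a span by its endpoints. The resulting theory has the degeneracy and symmetry of ACKS, and isomorphisms such as
\begin{align*}
(A\to B)\rP[f_0,f_1]&\;\cong\;\Pi(x_0)(x_1)(x_2:A\rP[x_0,x_1]).\,B\rP[f_0\,x_0,f_1\,x_1],\\
\Br(\Gel(A_0,A_1,Q),a_0,a_1)&\;\cong\;Q\,a_0\,a_1 .
\end{align*}
Here $\Gel$ turns a relation $Q$ into an element of $\U\rP[A_0,A_1]$, and $\Br$ reads a relation off such an element. There are two more isomorphisms, for $\top$ and $\Sigma$. Any subset of the four may be required to be equalities. For each choice we prove existence and uniqueness of normal forms, injectivity of type formers, decidability of conversion and canonicity (Theorem~\ref{thm:main}). ACKS list indexed bridge types, relations in place of spans, and definitional computation at $\Pi$ and $\Sigma$ as future work. The strictest of our theories has all three.

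\paragraph{The method.}
We glue along the functor which sends a context $\Gamma$ to its cubes $\s{Sub}(\Delta,\forall^n\Gamma)$. Three difficulties arise.

First, a face of a neutral cube need not be neutral. We follow Sterling and Angiuli \cite{SA} and reflect a neutral cube together with semantic values for its unstable parts.

Second, degenerating a normal form amounts to running the parametricity translation on it and normalising again. We avoid this. Our semantic objects store a normal form for \emph{every} restriction, with no compatibility condition. Uniqueness of normal forms is proved afterwards.

Third, the equation for $(A\to B)\rP$ has to hold strictly in the model. For this, each semantic type carries its own relation, which is again a semantic type. A completion procedure supplies the relations that do not compute.

\subsection{Structure of the Paper}

Section~\ref{sec:span} treats the span-based theory and is independent of the rest. Section~\ref{sec:theory} defines the relational theory and studies the cubes of its syntax. Section~\ref{sec:nf} lists the normal forms and Section~\ref{sec:glue} builds the gluing model. Section~\ref{sec:norm} derives the main theorem.

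\subsection{Related Work}

The closest work is \cite{ACKS}. We reuse its action of the cube category on the syntax, and the case analysis by which it models $\Pi$ types and $\s{unspan}$. The idea of a relational theory without an interval is not ours. It appears in \cite{AK}, and Altenkirch, Kaposi, Shulman and \"Usk\"upl\"u describe an indexed version of the ACKS theory in \cite{AKSU24}; see also \cite{AKSU25}. The proof assistant Narya \cite{Narya} implements normalisation by evaluation for a theory of this kind. Its ``insertions'' play the role of the index $j$ in our normal forms. We know of no previous proof of normalisation for these theories.

Bernardy and Moulin \cite{BM} prove confluence and strong normalisation for an extension of pure type systems with internal parametricity. Their syntax contains cubes of every dimension, and their result concerns a reduction relation on that syntax. Theories with an interval are studied in \cite{BCM,CH}. The name $\Gel$ is due to Cavallo and Harper \cite{CH}.

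Our model follows Coquand's proof of normalisation \cite{Coq} and uses Hofmann--Streicher universes \cite{HS}. Our sketches adapt the stabilised neutrals of \cite{SA}, and the change of carrier in Problem~\ref{prob:complete} is an instance of the realignment technique used there. Defining a type together with its relation by coinduction resembles the definition of semi-simplicial types in \cite{KS}.

\subsection{Metalanguage and Notation}

We work in classical set theory with Grothendieck universes $\mathbb N\in V_0\in V_1\in\dots\in V_\omega$. Models are categories with families (CwFs). The syntax is the initial model, so equality of terms means conversion. The empty context is $\diamond$ and context extension is $\Gamma\ext A$. We use named variables and omit weakenings. The letter $k$ ranges over $\{0,1\}$.

The objects of the cube category $\square$ of \cite{BCH} are natural numbers. An arrow $m\to n$ sends each of the $n$ dimensions to one of the $m$ dimensions or to a constant $k$, and uses no dimension twice. ACKS present $\square$ by a functor $\s{suc}$, which adds a dimension at the front, and generators $k:n\to1+n$, $\s R:1+n\to n$ and $\s S:2+n\to2+n$ \cite[Def.~3.3]{ACKS}. We have $\suc e\circ k=k\circ e$. For $0\le j\le m$, let $\tau_j:1+m\to1+m$ move dimension $j$ to the front and keep the order of the others. Thus $\tau_0=\id$. Looking at where the front dimension is sent gives the following case analysis \cite[Problem~3.5]{ACKS}:
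\begin{equation}\label{eq:cases}\tag{$*$}
\text{every arrow into $1+n$ is, in exactly one way, either $k\circ e$ or $\suc e\circ\tau_j$.}
\end{equation}
The only \emph{face} of $0$ is $\id$. The faces of $1+n$ are the arrows $k\circ\phi$ and $\suc\phi$, where $\phi$ is a face of $n$. Faces are closed under composition.

\section{The span-based theory is extensional}\label{sec:span}

In this section we work in the local theory of ACKS \cite[Figs.~2 and~3]{ACKS}, with stratified universes and with $\s{Eq}$ and all its rules removed. We keep their notation but write application by juxtaposition. We use the following facts, none of which involves $\s{Eq}$.

\begin{itemize}
\item[(U)] Given $x:A\vdash t_k:A_k$, the operation $\s{unspan}$ gives $a_2:\forall\U$ with $k_\U\,a_2=\s c\,A_k$, with $\fd(x.\El\,x)\,a_2=A$, and with $\kd\,a_2\,x=t_k$. We write $a_2$ as $\langle A_0\xleftarrow{t_0}A\xrightarrow{t_1}A_1\rangle$.
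\item[($\Pi$)] Terms of $\fd(x.\Pi(y:B).C)\,a_2$ correspond bijectively to triples
\[
t_k:(\Pi(y:B).C)[x\mapsto k_A\,a_2],\qquad t:\Pi(y_2:\fd(x.B)\,a_2).\,\fd((x,y).C)\,(a_2,y_2)
\]
such that $t_k\,(\kd\,a_2\,y_2)=\kd\,(a_2,y_2)\,(t\,y_2)$ for a variable $y_2$. The $t_k$ are given by $\kd$, and $t$ is $\s{apd}$ of application. The inverse is $\s{mk}\forall\Pi$.
\item[(C)] $\forall$, $\s{ap}$ and $k$ act componentwise on $\Sigma$ types. We have $\fd(x.C[y\mapsto f])\,a_2=\fd(y.C)\,(\s{ap}(x.f)\,a_2)$, and likewise for $\kd$. On a constant family, $\fd$, $\s{apd}$ and $\kd$ are $\forall$, $\s{ap}$ and $k$.
\end{itemize}

\begin{lemma}\label{lem:ext}
Let $Y,Z,W$ be types, and let $y:Y\vdash s:Z$ and $y:Y\vdash g:W$. There is a type $\s{Ext}(s,g)$ whose terms correspond bijectively to the terms $f:Z\to W$ with $y:Y\vdash f\,s=g$. The type and the bijection are stable under substitution.
\end{lemma}

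\begin{proof}
Put
\[
X_2:=\langle Z\xleftarrow{s}Y\to\top\rangle,\qquad w_y:=\langle W\xleftarrow{g}\top\to\top\rangle\quad(y:Y).
\]
By (U) we have $0_\U\,w_y=\s c\,W$ and $1_\U\,w_y=\s c\,\top$. So the triple $(\lambda\_.\,\s c\,W,\ \lambda\_.\,\s c\,\top,\ \lambda y.\,w_y)$ satisfies the condition in ($\Pi$). It defines $F_2:\fd(X.\El\,X\to\U)\,X_2$. Set
\[
\s{Ext}(s,g):=\fd\big((X,F).\,\Pi(y:\El\,X).\El\,(F\,y)\big)\,(X_2,F_2).
\]
We compute the data in ($\Pi$) for this type. By (C) and (U), its domain span is $Z\xleftarrow{s}Y\to\top$. For $y:Y$, applying $\s{ap}$ of $F\,y$ to $(X_2,F_2,y)$ gives $w_y$, by the definition of $F_2$. So the codomain span at $y$ is $W\xleftarrow{g}\top\to\top$. Hence terms of $\s{Ext}(s,g)$ are triples $t_0:Z\to W$, $t_1:\top\to\top$, $t:Y\to\top$ with $t_0\,s=g$ and one further equation in $\top$. By $\eta$, only $t_0$ and its equation remain. All the operations used are stable under substitution.
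\end{proof}

\begin{theorem}\label{thm:ext}
For $u,v:C$ there is a type $\s{Eq}'(u,v)$, stable under substitution, which has exactly one term if $u=v$ and no term otherwise. Conversion in the theory without $\s{Eq}$ is undecidable.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:ext} with $Y=\top$, $Z=W=C$ and $s=g=u$. We get a type $\s{Fix}(u)$ whose terms are the functions $f:C\to C$ with $f\,u=u$. Write $\bar y$ for the function corresponding to a variable $y:\s{Fix}(u)$. Apply the lemma again with $Y=\s{Fix}(u)$, $Z=\top$, $W=C$ and $g=\bar y\,v$, and call the result $\s{Eq}'(u,v)$. Its terms are the functions $f:\top\to C$ with
\[
y:\s{Fix}(u)\vdash f\,\s{tt}=\bar y\,v .
\]
If $u=v$, then $\lambda\_.\,u$ is such a function. Conversely, let $f$ be one. Substituting the identity for $\bar y$ gives $f\,\s{tt}=v$, and substituting $\lambda\_.\,u$ gives $f\,\s{tt}=u$. So $u=v$ and $f=\lambda\_.\,u$. This argument is valid in every model.

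Now take a finitely presented monoid $M=\langle a_1,\dots,a_r\mid w_i=w_i'\rangle$ with undecidable word problem \cite{Post}. Consider the context
\[
X:\U,\quad f_1,\dots,f_r:X\to X,\quad e_i:\Pi(z:X).\,\s{Eq}'(f_{w_i}z,f_{w_i'}z),\quad x:X,
\]
where $f_w$ is the composite spelled by the word $w$. If $w=w'$ in $M$, then $f_wx=f_{w'}x$ by reflection. For the converse, use the presheaf model of ACKS \cite[Problem~3.7 and \S4.1]{ACKS}. Interpret $X$ as the constant presheaf $M$, each $f_i$ as left multiplication by $a_i$, and $x$ as $1$. The $e_i$ can be interpreted because the relations hold in $M$. Then $f_wx$ denotes $w$. So $f_wx=f_{w'}x$ if and only if $w=w'$ in $M$.
\end{proof}

Adding intensional identity types changes nothing in this proof, since the presheaf model has them.

\section{The relational theory and its cubes}\label{sec:theory}

\subsection{The Theory}

The \emph{core theory} is a CwF whose types have levels $\ell\in\mathbb N$. It has $\top$, $\Sigma$ and $\Pi$ with $\beta$ and $\eta$. It has Coquand universes: $\U_\ell$ has level $\ell+1$, and $\El$ is a bijection from its terms to the types of level $\ell$. It has $\Bool$ with $\s{ite}$, and intensional identity types $\Id$ with $\s J$, both with their $\beta$ rules. The types $\top$ and $\Bool$ exist at each level, and $\Sigma$ and $\Pi$ take the maximum of two levels. The motives of $\s{ite}$ and $\s J$ are functions into any universe. We leave $\El$, its inverse and most levels implicit.

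\begin{definition}[Relational theory]\label{def:theory}
Let $D\subseteq\{\top,\Sigma,\Pi,\Gel\}$. The theory $\s T_D$ extends the core theory as follows.
\begin{enumerate}
\item There is an endofunctor $\forall$ on contexts such that $\forall\diamond$ is terminal. There are natural transformations $k:\forall\to\id$, $\s R:\id\to\forall$ and $\s S:\forall\forall\to\forall\forall$ satisfying the five equations of ACKS:
\begin{gather*}
k_\Gamma\circ\s R_\Gamma=\id,\qquad k_{\forall\Gamma}\circ\s S_\Gamma=\forall k_\Gamma,\qquad \s S_\Gamma\circ\s R_{\forall\Gamma}=\forall\s R_\Gamma,\qquad \s S_\Gamma\circ\s S_\Gamma=\id,\\
\s S_{\forall\Gamma}\circ\forall\s S_\Gamma\circ\s S_{\forall\Gamma}=\forall\s S_\Gamma\circ\s S_{\forall\Gamma}\circ\forall\s S_\Gamma .
\end{gather*}
\item For each type $A$ in $\Gamma$ there are a type $A\rP$ of the same level and an isomorphism
\[
\forall(\Gamma\ext A)\;\cong\;\forall\Gamma\ext(x_0:A[0_\Gamma])\ext(x_1:A[1_\Gamma])\ext A\rP
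\]
over $\forall\Gamma$, under which $k_{\Gamma\ext A}$ is $(k_\Gamma,x_k)$. Both are natural in $\Gamma$. For a term $t:A$, we write $t\rP$ for the last component of $\forall(\id,t)$.
\item The comparison maps
\begin{align*}
\top\rP[z_0,z_1]&\to\top,\\
(\Sigma(x:A).B)\rP[(x_0,y_0),(x_1,y_1)]&\to\Sigma(x_2:A\rP[x_0,x_1]).\,B\rP[x_0,x_1,x_2,y_0,y_1],\\
(\Pi(x:A).B)\rP[f_0,f_1]&\to\Pi(x_0)(x_1)(x_2:A\rP[x_0,x_1]).\,B\rP[x_0,x_1,x_2,f_0x_0,f_1x_1]
\end{align*}
have definitional inverses. The maps are given by $\s{tt}$, by $((\fst\,z)\rP,(\snd\,z)\rP)$ and by $\lambda x_0x_1x_2.(f\,x)\rP$, where $z$ and $f$ are variables.
\item Let $\Br$ be $(\El\,X)\rP$, for $X$ the variable of $\diamond\ext\U$. So $\Br(X,a_0,a_1)$ is a type whenever $X:\U\rP[A_0,A_1]$ and $a_k:A_k$. For $A_0,A_1:\U_\ell$ and $Q:A_0\to A_1\to\U_\ell$ in any context, there are a term $\Gel(A_0,A_1,Q):\U_\ell\rP[A_0,A_1]$ and a definitional isomorphism
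\[
\Br(\Gel(A_0,A_1,Q),a_0,a_1)\cong Q\,a_0\,a_1 .
\]
Both are stable under substitution.
\item For each member of $D$, the two types in (3) or (4) are equal and the isomorphism is the identity.
\end{enumerate}
\end{definition}

This is a generalised algebraic theory. Operations that do not change the context are obtained by substituting along $\s R$, as in \cite[\S4.1]{ACKS}. For example, let $f:\Pi(X:\U).X\to X$ and $a:A$ in an arbitrary context $\Gamma$. Modulo the isomorphisms in (3) and (4), we have
\[
f\rP[\s R_\Gamma]\;A\;\top\;\big(\Gel(A,\top,\lambda x\,\_.\,\Id(A,a,x))\big)\;a\;\s{tt}\;\s{refl}\;:\;\Id(A,a,f\,A\,a).
\]

From now on we fix $D$ and work with the syntax of $\s T_D$. A \emph{telescope} is a list of types, each in the context formed by the previous ones. By (1) and (2), $\forall$ of a telescope is isomorphic to a telescope. By induction, every context is effectively isomorphic to one.

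\subsection{Cubes}

Using only (1), ACKS \cite[\S5.3]{ACKS} assign to each $g:m\to n$ a substitution $\ulcorner g\urcorner_\Gamma:\forall^n\Gamma\to\forall^m\Gamma$. It is natural in $\Gamma$ and contravariantly functorial in $g$. It satisfies $\ulcorner\suc g\urcorner_\Gamma=\ulcorner g\urcorner_{\forall\Gamma}$, and on the generators it is $\forall^nk$, $\forall^n\s R$ and $\forall^n\s S$. So
\[
\N\Gamma(\Delta,n):=\s{Sub}(\Delta,\forall^n\Gamma)
\]
is a presheaf in $(\Delta,n)$, whose elements we call \emph{cubes}. We write $\gamma[h]$ for restriction. For a presheaf $P$ put $\forall P(\Delta,n):=P(\Delta,1+n)$. Then $\N(\forall\Gamma)=\forall(\N\Gamma)$, and $\N$ sends $k,\s R,\s S$ to restriction along the generators.

Let $\T:=\N(\diamond\ext\U)$. For $X\in\T(\Delta,n)$, let $\E(X)$ be the fibre of $\N(\diamond\ext\U\ext\El)$ over $X$. For $n=0$ these are the types and terms in $\Delta$. A type $A$ in $\Gamma$ is a substitution $\Gamma\to\diamond\ext\U$, so each $\gamma\in\N\Gamma$ gives $A(\gamma)\in\T$.

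\begin{lemma}\label{lem:nerve}
$\N\diamond$ is terminal, and $\N(\Gamma\ext A)$ is naturally the presheaf of pairs $(\gamma,a)$ with $\gamma\in\N\Gamma$ and $a\in\E(A(\gamma))$.
\end{lemma}

\begin{proof}
Each $\forall^n\diamond$ is terminal. A substitution $\sigma:\Gamma'\to\Gamma$ gives a pullback square between the projections $\Gamma'\ext A[\sigma]\to\Gamma'$ and $\Gamma\ext A\to\Gamma$. By (2), $\forall$ sends such a square to a composite of three such squares, up to isomorphism. So each $\forall^n$ sends it to a pullback, and hence so does $\N$. Apply this to $A:\Gamma\to\diamond\ext\U$.
\end{proof}

Thus every operation of the theory acts on cubes, commutes with restriction and satisfies its equations. A \emph{family} over $A\in\T$ is a cube $B\in\E(A\to\U)$. We write $\Pi(A,B)$ and $\Sigma(A,B)$ for the type formers, and $f\cdot a$ for application.

\begin{lemma}\label{lem:ops}
The following exist naturally in $(\Delta,n)$.
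\begin{enumerate}
\item[(i)] For $X\in\T(\Delta,1+n)$ and $a_k\in\E(X[k])$: a type $\Br(X,a_0,a_1)\in\T(\Delta,n)$, and a bijection $p\mapsto\at\,p$ from its cubes to $\{a\in\E(X)\mid a[k]=a_k\}$.
\item[(ii)] For $A_0,A_1,Q$ at $(\Delta,n)$: a type $G=\Gel(A_0,A_1,Q)\in\T(\Delta,1+n)$ with $G[k]=A_k$, and a bijection $t\mapsto(t[0],t[1],\s{ung}\,t)$ from $\E(G)$ to the triples $(a_0,a_1,q)$ with $q\in\E(Q\cdot a_0\cdot a_1)$. Its inverse is written $\s{gel}$.
\item[(iii)] For $A,B$ at $(\Delta,1+n)$ and $f_k\in\E(\Pi(A,B)[k])$: a bijection $f\mapsto f^\sharp$ from the set $\{f\in\E(\Pi(A,B))\mid f[k]=f_k\}$ to the cubes at $(\Delta,n)$ of the triple function type in (3). It satisfies $\at\,(f^\sharp\cdot a_0\cdot a_1\cdot a_2)=f\cdot\at\,a_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply $\N$ to the isomorphism (2) for $\El$ over $\diamond\ext\U$, and use Lemma~\ref{lem:nerve}. For (ii) and (iii), apply $\N$ to the isomorphisms (4) and (3) with variables for all parameters, and compose with (i).
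\end{proof}

For a telescope $\Delta$ and $X\in\T(\Delta,n)$ we define an extension $\Delta.X$ and a \emph{generic cube} $x_X\in\E(X)$ at $(\Delta.X,n)$. If $n=0$, these are $\Delta\ext X$ and its last variable. In dimension $1+n$, we extend $\Delta$ successively by generic cubes $x_0$ of $X[0]$, $x_1$ of $X[1]$ and $x_2$ of $\Br(X,x_0,x_1)$. We put $x_X:=\at\,x_2$.

\begin{lemma}[Extensionality]\label{lem:eta}
Let $f,f'\in\E(\Pi(A,B))$ at $(\Delta,n)$. If $f[\phi]\cdot x_{A[\phi]}=f'[\phi]\cdot x_{A[\phi]}$ for every face $\phi$ of $n$, then $f=f'$.
\end{lemma}

\begin{proof}
Let $\sigma:\Delta'\to\Delta$ be any substitution. Every $a\in\E(X[\sigma])$ is the image of $x_X$ under a substitution $\Delta'\to\Delta.X$ over $\sigma$. This follows by induction on the dimension, using Lemma~\ref{lem:ops}(i). So the hypothesis implies that $f$ and $f'$ are \emph{pointwise equal}: $f[\sigma,\phi]\cdot a=f'[\sigma,\phi]\cdot a$ for all $\sigma$, all faces $\phi$ and all $a$.

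We show by strong induction on the dimension that pointwise equal cubes are equal. In dimension $0$ this is $\eta$. In dimension $1+n$, the faces $k\circ\phi$ and the induction hypothesis give $f[k]=f'[k]$. The faces $\suc\phi$ give
\[
f^\sharp[\sigma,\phi]\cdot a_0\cdot a_1\cdot a_2=f'^\sharp[\sigma,\phi]\cdot a_0\cdot a_1\cdot a_2
\]
for all $\sigma,\phi,a_0,a_1,a_2$. Faces compose, so the induction hypothesis removes $a_2$, then $a_1$, then $a_0$. Hence $f^\sharp=f'^\sharp$, and $f=f'$.
\end{proof}

\section{Normal forms}\label{sec:nf}

A \emph{stage} is a pair $c=(\Delta,n)$ of a telescope and a dimension. There is an arrow $(\Delta',m)\to(\Delta,n)$ for each $m\to n$ in $\square$ when $\Delta'$ extends $\Delta$, and none otherwise. Call this category $\cC$. From now on, presheaves are presheaves on $\cC$, and extensions of telescopes act on cubes by weakening. The functor $\s{suc}$ and the case analysis \eqref{eq:cases} carry over to $\cC$, with the weakening included in $e$.

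Figure~\ref{fig:nf} inductively defines sets $\Nf(X,t)$ of normal forms and $\Ne(X,t)$ of neutral forms, for $X\in\T(c)$ and $t\in\E(X)$. We write $\Nty(X)$ for $\Nf(\U,X)$. An element of these sets is a derivation, and the cubes that instantiate each rule are part of it. A normal type is \emph{inert} unless its last rule is $\top$, $\Sigma$, $\Pi$ or $\Gel_0$ and that type former is in $D$. We write $\Nty^\circ(X)$ for the inert normal forms. They describe the types on which $\Br$ does not compute.

\begin{figure}[t]
\small
\[
\begin{array}{l l l}
\text{rule}&\text{premises}&\text{conclusion}\\\hline
\top,\Bool,\U&&\Nty(\top),\ \Nty(\Bool),\ \Nty(\U)\\
\Sigma,\Pi&\Nty(A),\ \Nf(A\to\U,B)&\Nty(\Sigma(A,B)),\ \Nty(\Pi(A,B))\\
\Id&\Nty(A),\ \Nf(A,a),\ \Nf(A,b)&\Nty(\Id(A,a,b))\\
\Gel_j&\Nty(A_0),\ \Nty(A_1),\ \Nf(A_0\to A_1\to\U,Q)&\Nty(G[\tau_j])\\
\Br&\Nty^\circ(X),\ \Nf(X[0],a_0),\ \Nf(X[1],a_1)&\Nty(\Br(X,a_0,a_1))\\
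\s{ne}_\U&\Ne(\U,X)&\Nty(X)\\\hline
\s{tt}&&\Nf(\top,\s{tt})\\
\s{true},\s{false}&&\Nf(\Bool,\s{true}),\ \Nf(\Bool,\s{false})\\
\s{refl}&&\Nf(\Id(A,a,a),\s{refl})\\
\s{pair}&\Nf(A,\fst\,t),\ \Nf(B\cdot\fst\,t,\snd\,t)&\Nf(\Sigma(A,B),t)\\
\s{lam}&\Nf(B[\phi]\cdot x_{A[\phi]},f[\phi]\cdot x_{A[\phi]})\text{ for each face }\phi&\Nf(\Pi(A,B),f)\\
\s{gel}_j&\Nf(A_0,a_0),\ \Nf(A_1,a_1),\ \Nf(Q\cdot a_0\cdot a_1,q)&\Nf(G[\tau_j],\s{gel}(a_0,a_1,q)[\tau_j])\\
\s{abs}&\Nty^\circ(X),\ \Nf(X,\at\,p)&\Nf(\Br(X,a_0,a_1),p)\\
\s{ne}_\Bool,\s{ne}_\Id&\Ne(X,t),\text{ for }X=\Bool\text{ or }X=\Id(A,a,b)&\Nf(X,t)\\
\s{ne}&\Ne(\U,X),\ \Ne(X,t)&\Nf(X,t)\\\hline
\s{var}_i&x:A\text{ is the $i$th variable of }\Delta&\Ne(A[!],x[!])\\
\fst,\snd&\Ne(\Sigma(A,B),t)&\Ne(A,\fst\,t),\ \Ne(B\cdot\fst\,t,\snd\,t)\\
\s{app}&\Ne(\Pi(A,B),f),\ \Nf(A,a)&\Ne(B\cdot a,f\cdot a)\\
\s{ite}&\Ne(\Bool,b),\text{ normal forms of }C,u,v&\Ne(C\cdot b,\s{ite}(b,C,u,v))\\
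\s J&\Ne(\Id(A,a,b),p),\text{ normal forms of }C,u&\Ne(C\cdot b\cdot p,\s J(p,C,u))\\
\at_j&\Nty^\circ(X),\ \Ne(\Br(X,a_0,a_1),p)&\Ne(X[\tau_j],(\at\,p)[\tau_j])\\
\s{ung}&\Ne(G,t)&\Ne(Q\cdot t[0]\cdot t[1],\s{ung}\,t)
\end{array}
\]
\caption{Normal types, normal terms and neutral terms. Here $G=\Gel(A_0,A_1,Q)$, and $!$ is the unique arrow $n\to0$. In $\s{ite}$ and $\s J$, $C$ is the motive and $u,v$ are the branches. The stage of each premise is that of its cubes.}
\label{fig:nf}
\end{figure}

There is no rule for a face, degeneracy or symmetry of a compound term. Degeneracies occur only at variables, and symmetries only through the index $j$. For example, let $x:\Bool$ be a variable. Its reflexivity witness $x\rP[\s R]$ has the normal form $\s{abs}(\Bool,\s{ne}_\Bool(\s{var}))$, whose premises are in dimension $1$.

\section{Gluing for the relational theory}\label{sec:glue}

\subsection{Glued Types}

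A \emph{carrier} over $X\in\T(c)$ is a presheaf $F$ on $\cC/c$ with natural maps $|{-}|:F(h)\to\E(X[h])$. We say that $\alpha$ lies over $|\alpha|$. Isomorphisms of carriers are required to commute with $|{-}|$. The restriction $F[h]$ is defined by precomposition.

\begin{definition}[Sketch]
A sketch $s$ of $F$ consists of a cube $t\in\E(X)$ and, for each arrow $h$ into $c$, an entry $s_h$. The entry is either a \emph{value}, that is, an element of $F(h)$ over $t[h]$, or a neutral form in $\Ne(X[h],t[h])$. If $s_h$ is a value, we require $s_{h\circ e}=s_h[e]$ for all $e$. The sketch $s[h]$ of $F[h]$ has entries $s_{h\circ e}$.
\end{definition}

\begin{definition}[Pre-type]
A pre-type $\cX$ at $c$ consists of $X\in\T(c)$, a carrier $F$ over $X$, and the following for each arrow $h$ into $c$:
\begin{itemize}
\item a normal form $\ty(h)\in\Nty(X[h])$;
\item for each $\alpha\in F(h)$, a normal form $\dn\alpha\in\Nf(X[h],|\alpha|)$;
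\item for each sketch $s$ of $F[h]$, an element $\up s\in F(h)$ over the cube of $s$.
\end{itemize}
We require that $(\up s)[e]=\up(s[e])$, and that $\up s=s_\id$ whenever $s_\id$ is a value.
\end{definition}

No naturality is required of $\ty$ and $\dn$. The two laws imply that $(\up s)[h]=s_h$ whenever $s_h$ is a value. Pre-types restrict by precomposition, so the data of $\cX$ at $h$ are the data of $\cX[h]$ at $\id$. We write $\alpha\in\cX$ for $\alpha\in F(\id)$, and $\ty\,\cX$ for $\ty(\id)$. When an operation on pre-types is to commute with restriction, we usually give its data at $\id$ only.

Let $\cX$ be at $(\Delta,1+n)$ and let $\alpha_k\in\cX[k]$. By Lemma~\ref{lem:ops}(i), the following is a carrier over $\Br(X,|\alpha_0|,|\alpha_1|)$:
\[
\Br(\cX,\alpha_0,\alpha_1)(e):=\{\alpha\in\cX[\suc e]\mid\alpha[k]=\alpha_k[e]\}.
\]

\begin{definition}[Glued type]
A glued type of depth $0$ is a pre-type. A glued type of depth $d+1$ at $c$ is a pre-type $\cX$ with \emph{bridges}. These consist of the following, for each $h:(\Delta,1+n)\to c$ and all $\alpha_k\in\cX[h\circ k]$:
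\begin{itemize}
\item a glued type $\cX[h]\langle\alpha_0,\alpha_1\rangle$ of depth $d$ at $(\Delta,n)$, over $\Br(X[h],|\alpha_0|,|\alpha_1|)$;
\item an isomorphism $\iota$ from its carrier to $\Br(\cX[h],\alpha_0,\alpha_1)$.
\end{itemize}
Restricting these along $e$ must give the data for $h\circ\suc e$ and $\alpha_k[e]$. A \emph{glued type} is a sequence of glued types of all depths which is compatible with truncation.
\end{definition}

Equivalently, a glued type is a pre-type whose bridges are glued types. Let $\UU_\ell(c)$ be the set of glued types at $c$ of level $\ell$ all of whose carriers, at all depths, take values in $V_\ell$. Since $\cC$ and the syntax are countable, $\UU_\ell$ is a presheaf with values in $V_{\ell+1}$.

A glued type $\cX$ at $(\Delta,n)$ has a \emph{generic element} $\gen\,\cX$ at $(\Delta.X,n)$, which lies over $x_X$. In dimension $0$ it is $\up s$, where every entry of $s$ is the rule $\s{var}$ for the new variable. In dimension $1+n$ we weaken as in the definition of $x_X$ and put
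\[
\alpha_k:=\gen(\cX[k]),\qquad\gen\,\cX:=\iota\big(\gen(\cX\langle\alpha_0,\alpha_1\rangle)\big).
\]

\subsection{Completing a Pre-type}

An \emph{input} at $c$ consists of a pre-type $\cX$, a set $\Psi$ of arrows into $c$ from stages of positive dimension, and bridges for the arrows in $\Psi$. The set $\Psi$ must be closed under $h\mapsto h\circ\suc e$, and the bridges must be natural families of glued types. Finally, $\ty(h)$ must be inert for every arrow $h\notin\Psi$ from a stage of positive dimension.

\begin{problem}[Completion]\label{prob:complete}
Extend every input to a glued type, in a way that commutes with restriction. Call a glued type \emph{free} if it is the completion of an input with $\id\notin\Psi$. If $\cX$ is free at $(\Delta,1+n)$, then each $\cB=\cX\langle\alpha_0,\alpha_1\rangle$ must satisfy the following.
\begin{enumerate}
\item[(a)] $\ty\,\cB=\Br(\ty\,\cX,\dn\alpha_0,\dn\alpha_1)$, and $\dn\beta=\s{abs}(\ty\,\cX,\dn\iota\beta)$ for $\beta\in\cB$.
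\item[(b)] If $s$ is a sketch of $\cB$ and $s_\id$ is neutral, then $\iota(\up s)=\up r$ for a sketch $r$ of $\cX$ with $r_{\tau_j}=\at_j(\ty\,\cX,s_\id)$ for all $j$.
\item[(c)] $\cB$ is free.
\end{enumerate}
\end{problem}

\begin{proof}[Construction]
We use recursion on the depth, for all inputs at once. At depth $0$ there is nothing to do. To define the bridge at $h$, we restrict the input along $h$. So let $c=(\Delta,1+n)$ and $h=\id$, and fix $\alpha_k\in\cX[k]$. The set $\psi:=\{e\mid\suc e\in\Psi\}$ of arrows into $(\Delta,n)$ is closed under precomposition. For $e\in\psi$, the input gives compatible glued types $\cB_e=\cX[\suc e]\langle\alpha_0[e],\alpha_1[e]\rangle$. We extend their pre-types to a pre-type $\cB$ at $(\Delta,n)$.

The elements of $\cB$ at $e$ are those of $\cB_e$ if $e\in\psi$, and those of $\Br(\cX,\alpha_0,\alpha_1)(e)$ otherwise. Restriction from outside $\psi$ into $\psi$ uses the given $\iota^{-1}$. Extending $\iota$ by the identity gives an isomorphism from this carrier to $\Br(\cX,\alpha_0,\alpha_1)$. For $e\in\psi$, we take $\ty$ and $\dn$ from $\cB_e$. For $e\notin\psi$, the normal form $\ty(\cX[\suc e])$ is inert, and we define them by the formulas in (a) restricted along $e$.

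Let $s$ be a sketch of $\cB$. Put $s'_e:=\up(s[e])$, computed in $\cB_e$, if $e\in\psi$. Put $s'_e:=s_e$ otherwise. By the laws of the $\cB_e$, this is a sketch which keeps every value of $s$. Using \eqref{eq:cases}, define
\[
r_{k\circ e}:=\alpha_k[e],\qquad
r_{\suc e\circ\tau_j}:=\begin{cases}(\iota s'_e)[\tau_j]&\text{if $s'_e$ is a value,}\\
\at_j(\ty(\cX[\suc e]),s'_e)&\text{otherwise.}\end{cases}
\]
In the last case $e\notin\psi$, so the rule $\at_j$ applies.

We check that $r$ is a sketch of $\cX$. The entries $r_{k\circ e}$ are compatible with restriction. Suppose that $s'_e$ is a value, and restrict $r_{\suc e\circ\tau_j}$ along $h$. If $\tau_j\circ h=k\circ e'$, the result is $\alpha_k[e\circ e']$. If $\tau_j\circ h=\suc e'\circ\tau_i$, the result is $(\iota s'_{e\circ e'})[\tau_i]$. In both cases it is the entry of $r$ at $\suc e\circ\tau_j\circ h$.

Since $r_k=\alpha_k$, we have $(\up r)[k]=\alpha_k$, and we may define $\up s:=\iota^{-1}(\up r)$. This is natural, because the sketch built from $s[e]$ is $r[\suc e]$. If $s'_\id$ is a value, then $r_\id=\iota s'_\id$, so $\up s=s'_\id$. This gives the second law of pre-types. It also shows that $\up$ agrees with that of the $\cB_e$ on $\psi$.

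Now $\cB$, together with the bridges of the $\cB_e$ at the arrows of $\psi$, is again an input: outside $\psi$ its normal forms end in $\Br$, which is inert. Its completion, to one depth less, is the bridge we want. Each step commutes with restriction along $e$, and when $\id\in\Psi$ the result is the given bridge. So the bridges are natural and extend the input. If $\id\notin\Psi$, then $\id\notin\psi$, and (a), (b) and (c) hold by construction.
\end{proof}

\subsection{The Type Formers}\label{sec:formers}

Each of the following constructions lies over the corresponding operation on cubes and commutes with restriction.

A \emph{glued family} $\cB$ over $\cA$ consists of a family $B$ over $A$ and glued types $\cB(h,\alpha)$ over $B[h]\cdot|\alpha|$, for $\alpha\in\cA[h]$. They must satisfy $\cB(h,\alpha)[e]=\cB(h\circ e,\alpha[e])$. We omit $h$ when it is clear. A glued family has the normal form
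\[
\dn\cB:=\s{lam}\big((\ty\,\cB(\phi,\gen(\cA[\phi])))_\phi\big)\in\Nf(A\to\U,B).
\]

\paragraph{The pre-types $\top$, $\Sigma$ and $\Pi$.}
The carrier of $\top$ is the singleton $\E(\top)$. Its normal forms are the rules $\top$ and $\s{tt}$.

The elements of $\Sigma(\cA,\cB)$ are pairs of $\alpha\in\cA$ and $\beta\in\cB(\alpha)$. We put
\[
\ty:=\Sigma(\ty\,\cA,\dn\cB),\qquad\dn(\alpha,\beta):=\s{pair}(\dn\alpha,\dn\beta),\qquad\up s:=(\up(\fst\,s),\up(\snd\,s)).
\]
Here $\fst\,s$ and $\snd\,s$ apply the projection to each value and the rule of the same name to each neutral entry. If $s_h$ is a value, its first component is $(\up(\fst\,s))[h]$. So $\snd\,s$ is a sketch of $\cB(\up(\fst\,s))$.

An element $\zeta$ of $\Pi(\cA,\cB)$ consists of $f\in\E(\Pi(A,B))$ and a natural family of elements $\zeta(h,\alpha)\in\cB(h,\alpha)$ over $f[h]\cdot|\alpha|$. We put
\[
\ty:=\Pi(\ty\,\cA,\dn\cB),\qquad\dn\zeta:=\s{lam}\big((\dn\zeta(\phi,\gen(\cA[\phi])))_\phi\big),\qquad(\up s)(h,\alpha):=\up(s[h]\cdot\alpha).
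\]
The sketch $s\cdot\alpha$ has the entry $s_e(\id,\alpha[e])$ if $s_e$ is a value, and $\s{app}(s_e,\dn(\alpha[e]))$ otherwise.

The sketches $\fst\,s$, $\snd\,s$ and $s\cdot\alpha$ are defined entry by entry. So they commute with restriction, and the laws of $\up$ follow from those of $\cA$ and $\cB$.

\paragraph{Their bridges.}
If the type former is not in $D$, we complete its pre-type with $\Psi=\emptyset$. If it is in $D$, we define
\begin{align*}
\top\langle-,-\rangle&:=\top,\\
\Sigma(\cA,\cB)\langle(\alpha_0,\beta_0),(\alpha_1,\beta_1)\rangle&:=\Sigma(\alpha_2:\cA\langle\alpha_0,\alpha_1\rangle).\,\cB(\iota\alpha_2)\langle\beta_0,\beta_1\rangle,\\
\Pi(\cA,\cB)\langle\zeta_0,\zeta_1\rangle&:=\Pi(\alpha_0:\cA[0])(\alpha_1:\cA[1])(\alpha_2:\cA\langle\alpha_0,\alpha_1\rangle).\,\cB(\iota\alpha_2)\langle\zeta_0\alpha_0,\zeta_1\alpha_1\rangle .
\end{align*}
The syntactic components of the families are those on the right of Definition~\ref{def:theory}(3).

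These equations are a recursion on the depth. At stage $d$ of the recursion we define $\Sigma(\cA,\cB)$ and $\Pi(\cA,\cB)$ to depth $d$, for every glued type $\cA$ and every family $\cB$ of depth $d$. The pre-types use $\cB$ only at depth $0$. On the right-hand sides every domain is a glued type, and the innermost family has depth one less than $\cB$. So the recursion is well founded and compatible with truncation. It remains to give $\iota$, for which we take the inverse of the following map.

\begin{lemma}\label{lem:comparison}
For each of $\top$, $\Sigma$ and $\Pi$, whether or not it is in $D$, the comparison map from the carrier $\Br$ of the pre-type to the carrier of the right-hand side above is a bijection. It lies over the syntactic comparison map.
\end{lemma}

\begin{proof}
For $\top$ this is trivial. For $\Sigma$ the map is $(\alpha,\beta)\mapsto(\iota^{-1}\alpha,\iota^{-1}\beta)$.

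For $\Pi$, the triples $(\alpha_0,\alpha_1,\alpha_2)$ at $e$ correspond by $\iota$ to the elements $\alpha\in\cA[\suc e]$. After currying, an element of the right-hand side is therefore a cube $f^\sharp$ with a family $\zeta^\sharp(e,\alpha)\in\cB(\suc e,\alpha)$ over it. This family is natural in $e$ and satisfies $\zeta^\sharp(e,\alpha)[k]=\zeta_k(e,\alpha[k])$. The comparison map is $\zeta^\sharp(e,\alpha)=\zeta(\suc e,\alpha)$. On the cubes $f$ it is a bijection by Lemma~\ref{lem:ops}(iii). By \eqref{eq:cases} and naturality, the only possible preimage of $\zeta^\sharp$ is
\[
\zeta(k\circ e,\alpha):=\zeta_k(e,\alpha),\qquad\zeta(\suc e\circ\tau_j,\alpha):=\zeta^\sharp(e,\alpha[\tau_j^{-1}])[\tau_j].
\]
This lies over $f$, and we check that it is natural. For the first clause this is the naturality of $\zeta_k$. Restrict the second clause along $h$. If $\tau_j\circ h=k\circ e'$, use the equation for $\zeta^\sharp(e,\alpha)[k]$. If $\tau_j\circ h=\suc e'\circ\tau_i$, use the naturality of $\zeta^\sharp$ along $e'$.
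\end{proof}

\paragraph{Universes.}
The elements of $\cU_\ell$ at a stage $c$ are the glued types $\cX\in\UU_\ell(c)$, with $|\cX|=X$. Its $\ty$ is the rule $\U$, and $\dn\cX:=\ty\,\cX$.

Let $s$ be a sketch of $\cU_\ell$ over $X$, and let $\psi$ be the set of arrows at which $s$ has a value. We define a pre-type which agrees with $s_h$ at each $h\in\psi$. For $h\notin\psi$, an element $\xi$ at $h$ consists of $t\in\E(X[h])$ and entries $\xi_e$ for all $e$. If $h\circ e\in\psi$, then $\xi_e\in s_{h\circ e}$ lies over $t[e]$, and these entries are compatible with restriction. Otherwise $\xi_e\in\Ne(X[h\circ e],t[e])$. The restriction $\xi[e]$ is $\xi_e$ in the first case, and $(\xi_{e\circ e'})_{e'}$ in the second. For $h\notin\psi$ we put $\ty(h):=\s{ne}_\U(s_h)$ and $\dn\xi:=\s{ne}(s_h,\xi_\id)$. For a sketch $r$ at $h$ we put
\[
(\up r)_e:=\begin{cases}
\up(r[e]),\text{ computed in }s_{h\circ e}&\text{if }h\circ e\in\psi,\\
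(r_e)_\id&\text{if $h\circ e\notin\psi$ and $r_e$ is a value,}\\
r_e&\text{if $h\circ e\notin\psi$ and $r_e$ is neutral.}
\end{cases}
\]
This commutes with restriction. If $r_\id=\xi$ is a value, each entry equals $\xi_e$, so both laws hold.

Let $\up s$ be the completion of this pre-type, using the bridges of the $s_h$ at the arrows of $\psi$. It is natural in $s$, and it equals $s_\id$ if $\id\in\psi$. So $\cU_\ell$ is a pre-type, which we complete with $\Psi=\emptyset$. A glued family over $\cA$ is the same as an element of $\cA\to\cU$, and the two meanings of $\dn\cB$ agree.

\paragraph{Booleans and identity types.}
Let $K$ be the carrier of constructors. For $\Bool$ it is $K(h):=\{\s{true},\s{false}\}$. For $\Id(\cA,\alpha,\alpha')$, it is $K(h):=\{\s{refl}\}$ if $\alpha[h]=\alpha'[h]$, and $\emptyset$ otherwise. The elements of the pre-type are the sketches $\xi$ of $K$. Its $\ty$ is $\Bool$ or $\Id(\ty\,\cA,\dn\alpha,\dn\alpha')$.

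The normal form $\dn\xi$ is the rule for the constructor $\xi_\id$ if that entry is a value. Otherwise it is $\s{ne}_\Bool(\xi_\id)$ or $\s{ne}_\Id(\xi_\id)$. We put $(\up s)_h:=(s_h)_\id$ if $s_h$ is a value, and $(\up s)_h:=s_h$ otherwise. The laws are immediate, and we complete with $\Psi=\emptyset$.

A constructor is interpreted by the sketch all of whose entries are that constructor. If $\xi_h$ is a value, then $\xi[h]$ is such a sketch. An eliminator applied to $\xi$ is interpreted as $\up r$, computed in the motive at $\xi$. If $\xi_h$ is a constructor, $r_h$ is the corresponding branch restricted along $h$. Otherwise $r_h$ is the rule $\s{ite}$ or $\s J$, applied to $\xi_h$ and to $\dn$ of the motive and branches restricted along $h$. This is natural. The $\beta$ rules hold because $\up r=r_\id$ when $r_\id$ is a value.

\paragraph{Gel types.}
Let $\cA_0,\cA_1$ be glued types at $(\Delta,n)$, and let $\rho\in\cA_0\to\cA_1\to\cU$. We define $\cG=\Gel(\cA_0,\cA_1,\rho)$ at $(\Delta,1+n)$ by the cases in \eqref{eq:cases}. At $k\circ e$, all its data are those of $\cA_k$ at $e$.

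At $\suc e\circ\tau_j$, the elements are the triples $(\alpha_0,\alpha_1,\xi)$ with $\alpha_k\in\cA_k[e]$ and $\xi\in\rho[e]\,\alpha_0\,\alpha_1$. Such a triple lies over $\s{gel}(|\alpha_0|,|\alpha_1|,|\xi|)[\tau_j]$. Its restriction along $h$ is $\alpha_k[e']$ if $\tau_j\circ h=k\circ e'$. It is the componentwise restriction along $e'$ if $\tau_j\circ h=\suc e'\circ\tau_i$. This is functorial by the uniqueness in \eqref{eq:cases}. We put
\[
\ty:=\Gel_j(\ty\,\cA_0[e],\ty\,\cA_1[e],\dn(\rho[e])),\qquad\dn(\alpha_0,\alpha_1,\xi):=\s{gel}_j(\dn\alpha_0,\dn\alpha_1,\dn\xi).
\]

For a sketch $s$ at $\suc e\circ\tau_j$, let $s^\circ:=s[\tau_j^{-1}]$ and $\alpha_k:=\up(s^\circ[k])$. Let $r_{e'}$ be the third component of $s^\circ_{\suc e'}$ if that entry is a value, and $\s{ung}(s^\circ_{\suc e'})$ otherwise. In the first case the other two components are $\alpha_k[e']$. So $r$ is a sketch of $\rho[e]\,\alpha_0\,\alpha_1$, and we put $\up s:=(\alpha_0,\alpha_1,\up r)$. This returns $s_\id$ when that is a value. It is natural, because in the two cases of restriction we have $s[h]=s^\circ[k\circ e']$ and $s[h]^\circ=s^\circ[\suc e']$ respectively.

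We complete this pre-type as follows. The set $\Psi$ contains the arrows $k\circ e$ from stages of positive dimension, with the bridges of $\cA_k$. If $\Gel\in D$, it also contains the arrows $\suc e$, with
\[
\cG[\suc e]\langle\alpha_0,\alpha_1\rangle:=\rho[e]\,\alpha_0\,\alpha_1,\qquad\iota\xi:=(\alpha_0,\alpha_1,\xi).
\]
At every other arrow, $\ty$ is inert. As glued types, $\cG[k]=\cA_k$ and $\cG[\suc e]=\Gel(\cA_0[e],\cA_1[e],\rho[e])$.

\subsection{The Gluing Model}

\begin{problem}[Gluing]\label{prob:model}
Construct a model of $\s T_D$ with a strict morphism to the syntax, in which the type formers are those of Section~\ref{sec:formers}.
\end{problem}

\begin{proof}[Construction]
A context is a syntactic context $\Gamma$ with a $V_\omega$-valued presheaf $P$ and a map $|{-}|:P\to\N\Gamma$. A substitution is a syntactic substitution with a map of presheaves over it. A type is a syntactic type $A$ with a natural map $\cA:P\to\UU_\ell$ such that $\cA(p)$ lies over $A(|p|)$. A term is a syntactic term $t$ with a natural family of elements of $\cA(p)$ over $t(|p|)$. Substitution is precomposition. Context extension is the presheaf of pairs $(p,\alpha)$ with $\alpha\in\cA(p)$, which maps to $\N(\Gamma\ext A)$ by Lemma~\ref{lem:nerve}. This is a CwF.

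A type $(B,\cB)$ in the extended context gives a glued family at each $p$. Its syntactic component is $(\lambda x.B)(|p|)$, and its types are $\cB(p[h],\alpha)$. We apply the constructions of Section~\ref{sec:formers} at each $p$, so they are stable under substitution. Pairing and projections act componentwise. The abstraction of a term $(t,\beta)$ is, at $p$, the cube $(\lambda x.t)(|p|)$ with the family $(h,\alpha)\mapsto\beta(p[h],\alpha)$. Application evaluates at $h=\id$. These operations are inverse by naturality. The semantic part of a term of $\U_\ell$ is exactly that of a type of level $\ell$. Booleans and identity types were treated above. So we have a model of the core theory, and we turn to Definition~\ref{def:theory}.
\begin{enumerate}
\item Put $\forall(\Gamma,P):=(\forall\Gamma,\forall P)$, using $\N\forall\Gamma=\forall\N\Gamma$. On $P$, the maps $k,\s R,\s S$ are restriction along the generators. The five equations hold because they hold in $\square$.
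\item Put $\cA\rP(p,\alpha_0,\alpha_1):=\cA(p)\langle\alpha_0,\alpha_1\rangle$. The isomorphism is $(p,\alpha)\mapsto(p,\alpha[0],\alpha[1],\iota^{-1}\alpha)$. These lie over their syntactic counterparts, by the naturality of (2) along $A:\Gamma\to\diamond\ext\U$. They are natural in the context.
\item Each comparison map is interpreted as $\iota$ followed by the map of Lemma~\ref{lem:comparison}. So it is invertible.
\item $\Gel$ is interpreted as $\iota^{-1}\cG\in\cU\langle\cA_0,\cA_1\rangle$. The isomorphism sends $\beta\in\cG\langle\alpha_0,\alpha_1\rangle$ to the third component of $\iota\beta$.
\item For members of $D$, the bridge was defined to be the right-hand side, and $\iota$ was chosen to make the map in (3) or (4) the identity.
\end{enumerate}
Forgetting the presheaves is a strict morphism to the syntax.
\end{proof}

\section{Normalisation}\label{sec:norm}

\subsection{Evaluating Cubes}

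By initiality, the morphism of Problem~\ref{prob:model} has a section. It assigns to each context $\Gamma$ a presheaf $P_\Gamma$ over $\N\Gamma$, and $P_{\forall\Gamma}=\forall P_\Gamma$. For a telescope $\Delta$ we define $\delta_\Delta\in P_\Delta(\Delta,0)$ over the identity substitution. For $\diamond$ it is the unique element, and
\[
\delta_{\Delta\ext A}:=(\delta_\Delta,\gen(\cA(\delta_\Delta))),
\]
where $\cA$ interprets $A$. A cube $\gamma\in\N\Gamma(\Delta,n)$ is a substitution $\Delta\to\forall^n\Gamma$, so it is interpreted as a map $P_\Delta\to\forall^nP_\Gamma$. Let $\sem\gamma\in P_\Gamma(\Delta,n)$ be the image of $\delta_\Delta$. It lies over $\gamma$. In particular, $X\in\T(c)$ gives a glued type $\sem X$ over $X$, and $t\in\E(X)$ gives $\sem t\in\sem X$ over $t$.

\begin{lemma}\label{lem:eval}
Evaluation $\sem-$ commutes with restriction and with all the operations on cubes. In particular,
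\[
\sem{\Br(X,a_0,a_1)}=\sem X\langle\sem{a_0},\sem{a_1}\rangle,\qquad\sem{\at\,p}=\iota\sem p,\qquad\sem{x_X}=\gen\sem X .
\]
\end{lemma}

\begin{proof}
Evaluation commutes with weakening, because the interpretation of the projection $\Delta\ext A\to\Delta$ sends $\delta_{\Delta\ext A}$ to the weakening of $\delta_\Delta$. It commutes with restriction along $g$ in $\square$, because $\ulcorner g\urcorner_\Gamma$ is interpreted in dimension $0$ as that restriction; this is checked on generators.

Every operation on cubes is $\N\sigma$ for a substitution $\sigma$, and the section preserves composition and $\forall$. So $\sem{\N\sigma(\gamma)}$ is the interpretation of $\sigma$ applied to $\sem\gamma$. Also, $\sem\gamma$ is the same whether we read $\gamma$ in $\N(\forall\Gamma)(\Delta,n)$ or in $\N\Gamma(\Delta,1+n)$. This gives the general claim and the first two equations. The last equation holds in dimension $0$ by the definition of $\delta$. It follows in higher dimensions by induction from the first two.
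\end{proof}

\begin{lemma}[Stability]\label{lem:stable}\leavevmode
\begin{enumerate}
\item[(i)] If $d\in\Nf(X,t)$, then $d=\dn\sem t$, computed in $\sem X$.
\item[(ii)] If $d\in\Ne(X,t)$, then $\sem t=\up s$ for a sketch $s$ of $\sem X$ with $s_\id=d$.
\item[(iii)] If $d\in\Nty^\circ(X)$, then $\sem X$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
We use simultaneous induction on $d$, and apply Lemma~\ref{lem:eval} throughout. For types, (i) says that $d=\ty\sem X$.

\emph{Type rules.} For $\top,\Bool,\U,\Sigma,\Pi,\Id$ and $\Gel_j$, the glued type $\sem X$ is the construction of Section~\ref{sec:formers} applied to the values of the parameters. In the last case it is restricted along $\tau_j$. Its $\ty$ is the same rule applied to the normal forms of those values, which are the premises by (i). If the rule is inert, the construction is a completion with $\Psi=\emptyset$, or with $\tau_j\notin\Psi$ in the case of $\Gel_j$. This gives (iii).

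For $\Br$, the first premise evaluates to a free type by (iii). Then (i) and (iii) follow from Problem~\ref{prob:complete}(a) and (c). For $\s{ne}_\U(d')$, we have $\sem X=\up s$ with $s_\id=d'$ by (ii). This type is free, and its $\ty$ is $\s{ne}_\U(d')$.

\emph{Term rules.} The rules $\s{tt}$, $\s{true}$, $\s{false}$ and $\s{refl}$ are immediate. For $\s{pair}$ and $\s{gel}_j$, the operation $\dn$ applies the same rule to the normal forms of the components, and we use (i). For $\s{lam}$ we argue in the same way, using
\[
\sem f\big(\phi,\gen(\sem A[\phi])\big)=\sem{f[\phi]\cdot x_{A[\phi]}} .
\]
For $\s{abs}$, use (iii) for the first premise, Problem~\ref{prob:complete}(a), and (i) for both premises.

For $\s{ne}_\Bool$, $\s{ne}_\Id$ and $\s{ne}$, part (ii) gives $\sem t=\up s$ with $s_\id$ the neutral premise for $t$. For $\s{ne}$, it also shows that $\sem X$ is $\up$ of a sketch whose entry at $\id$ is the first premise. In all three pre-types $(\up s)_\id=s_\id$, so $\dn\sem t=d$.

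\emph{Neutral rules.} A variable evaluates to a restriction of $\up s$, where every entry of $s$ is $\s{var}_i$. Naturality of $\up$ gives (ii). In the other cases, (ii) shows that the neutral premise $d'$ evaluates to $\up s$ with $s_\id=d'$, and (i) identifies the normal premises.
\begin{itemize}
\item For $\fst$, $\snd$ and $\s{app}$, the conclusion evaluates to $\up(\fst\,s)$, $\up(\snd\,s)$ or $\up(s\cdot\sem a)$.
\item For $\s{ite}$ and $\s J$, we have $(\up s)_\id=d'$. The conclusion evaluates to $\up r$ for the sketch $r$ that defines the eliminator.
\item For $\s{ung}$, it evaluates to the third component $\up r$ of $\up s$.
\item For $\at_j$, the type $\sem X$ is free by (iii). With $r$ as in Problem~\ref{prob:complete}(b), the conclusion evaluates to $(\up r)[\tau_j]=\up(r[\tau_j])$.
\end{itemize}
In each case the entry of the displayed sketch at $\id$ is $d$.
\end{proof}

\begin{corollary}\label{cor:unique}
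Every set $\Nf(X,t)$ has exactly one element. Suppose that a type is written in two ways as the conclusion of a type rule, where for $\Br$ the first parameter has an inert normal form and for $\s{ne}_\U$ the type has a neutral form. Then the two rules and their parameters are equal.
\end{corollary}

\begin{proof}
The element $\dn\sem t$ exists, and it is the only one by Lemma~\ref{lem:stable}(i). For the second claim, apply each rule to the normal forms of its parameters. The two derivations are equal, and the rule and its parameters are part of a derivation.
\end{proof}

\subsection{Deciding Conversion}

The \emph{skeleton} of a derivation is the finite tree of its rule names, including the indices $i$ and $j$ and the universe levels. All cubes are erased.

\begin{lemma}\label{lem:skeleton}
Let $d$ and $d'$ be at the same stage and have the same skeleton. If they are neutral, they have the same type and the same cube. If they are normal and have the same type, they have the same cube.
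\end{lemma}

\begin{proof}
We use induction on $d$. In a type rule, the type and stage of each premise are determined by the levels and the earlier premises. So the parameters agree one after another.

In a term rule, the two types are equal, so Corollary~\ref{cor:unique} identifies their parameters. The cubes in the premises then agree one after another. They determine the cube in the conclusion. This is $\eta$ for $\s{pair}$, Lemma~\ref{lem:eta} for $\s{lam}$, Lemma~\ref{lem:ops}(i) for $\s{abs}$, and immediate for the other rules.

The rule $\s{var}_i$ is determined by the stage. In any other neutral rule, the neutral premises have the same type and cube, and Corollary~\ref{cor:unique} identifies the parameters of that type. The remaining premises then agree one after another, and they determine the conclusion.
\end{proof}

\begin{theorem}[Normalisation]\label{thm:main}
For every $D\subseteq\{\top,\Sigma,\Pi,\Gel\}$, the syntax of $\s T_D$ has the following properties.
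\begin{enumerate}
\item Every type and every term over a telescope has exactly one normal form.
\item Conversion of types, and of terms of a given type, is decidable in every context.
\item In every context, the type formers $\top,\Bool,\U,\Sigma,\Pi,\Id$ are pairwise disjoint, and $\Sigma,\Pi,\Id$ are injective.
\item Every closed term of type $\Bool$ equals exactly one of $\s{true}$ and $\s{false}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Substitution along an isomorphism of contexts is bijective on types and terms, so we may assume that the context is a telescope. Parts (1) and (3) are Corollary~\ref{cor:unique} in dimension $0$.

For (2), the theory has a recursive presentation, so its well-formed expressions and provable equations are recursively enumerable. The operations on cubes in Section~\ref{sec:theory} are computable on expressions. A normal form of a given term can therefore be presented by a finite tree of expressions, together with proofs of the equations which make its rules fit. Such presentations are recursively enumerable, and by (1) a search for one terminates. Given $t$ and $t'$ of the same type, we find their normal forms and compare the skeletons. If $t=t'$, the skeletons agree by uniqueness. If the skeletons agree, then $t=t'$ by Lemma~\ref{lem:skeleton}. Types are treated as terms of a universe.

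For (4), every neutral rule other than $\s{var}$ has a neutral premise over the same telescope. So there are no neutral forms over $\diamond$, in any dimension. By Corollary~\ref{cor:unique}, $\Bool$ is not the conclusion of any other type rule. So the unique normal form of a closed boolean is $\s{true}$ or $\s{false}$.
\end{proof}

\section{Future work}

One equation of the external translation remains out of reach: $\U\rP[A_0,A_1]$ is not equal to $A_0\to A_1\to\U$. When $\Gel\in D$, the second type is a definitional retract of the first, just as spans are a retract of $\forall\U$ in \cite{ACKS}. We do not know whether normalisation survives the other roundtrip, $\Gel(A_0,A_1,\lambda a_0a_1.\Br(X,a_0,a_1))=X$. With this rule a $\Gel$ type could equal a $\Pi$ type, so our normal forms would have to change.

Our decision procedure is a search. The gluing model suggests a direct evaluator, but we have not verified one, and we make no claim about the algorithm used by Narya. Finally, higher observational type theory \cite{AKSU25} also needs transport. Normalisation for that theory is not addressed here.

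\end{document}
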